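\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wo}{W^{\mathrm{osc}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\begin{center}
{\Large\bf Attraction, phase drift, and failure of exchange of stability\\[2pt] at a Hopf point coupled to a diffusive field}
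\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pelz and Scheel constructed a Hopf branch for the diffusion equation on the half line with a dynamic boundary condition, where essential spectrum reaches the origin. We determine the nonlinear dynamics near this branch. At a nondegenerate Hopf point, every solution that stays small converges to the equilibrium or to the periodic orbit. A supercritical orbit attracts an open dense subset of a ball whose size does not depend on the parameters. Without degradation, the convergence has rate $t^{-1/2}$, the far field is an error function, and the phase drifts like $\sqrt t$. Nondegeneracy cannot be dropped. We give a stability criterion that also covers degenerate Hopf points, and show that supercritical orbits can be unstable and that open sets of small solutions can converge neither to the equilibrium nor to the branch.
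\end{abstract}

\section{Introduction}

Consider a diffusive field on the half line whose boundary value obeys a scalar differential equation,
\begin{equation}\label{e:sys}
\partial_tu=\partial_{xx}u-\sigma^2u\quad(x>0),\qquad \dot y=f(y,q,\mu),\qquad y=u(t,0),\quad q=-\partial_xu(t,0),
\end{equation}
with $f$ smooth and $\sigma\ge0$. Pelz and Scheel \cite{PS} proved that a branch of periodic orbits bifurcates at a Hopf point of \eqref{e:sys}. Their result includes $\sigma=0$, where the lack of a spectral gap obstructs a center-manifold reduction. For a cubic example they also determined spectral stability. Whether other solutions approach these orbits when $\sigma=0$ was left open \cite[Remark 1.5]{PS}.

The statement one would like is the classical one: \emph{small solutions converge to the equilibrium or to an orbit of the branch, and supercritical orbits are stable.} We prove this for every $f$ whose first branching coefficient is nonzero. We also show that both halves of the statement are false without that hypothesis.

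\paragraph{Main results --- assumptions.}
The setting is that of \cite{PS}.

\begin{assumption}[Hopf point]\label{a:1}
For some $\sigma_*\ge0$ and $y_*$ we have $f(y_*,\sigma_*y_*,0)=0$. With $a=f_y$ and $b=f_q$ at this point, the function $\lambda-a-b\sqrt{\lambda+\sigma_*^2}$ has a root $i\omega_*$ with $\omega_*>0$.
\end{assumption}

The number $\nu=\sqrt{i\omega_*+\sigma_*^2}$ is a nonreal root of the real polynomial $k^2-bk-a-\sigma_*^2$. Hence $\pm i\omega_*$ are simple and there are no further roots, so the other spectral hypotheses of \cite{PS} hold automatically. The equilibrium $u_*=y_*e^{-\sigma x}$ and the numbers $a,b,\nu$ continue smoothly in $(\mu,\sigma)$, with
\[
b=2\Re\nu>0,\qquad |\nu|^2=-a-\sigma^2,\qquad \lambda_*:=\nu^2-\sigma^2,\qquad \Re\lambda_*=a+b^2/2 .
\]

\begin{assumption}[Transversality]\label{a:2}
We have $\partial_\mu\Re\lambda_*\ne0$ at $(0,\sigma_*)$. We orient $\mu$ so that this derivative is positive.
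\end{assumption}

Both assumptions are in force throughout. By \cite[Theorem 1.4]{PS}, there is a locally unique branch of periodic solutions $U(\omega t,x)$, with $U$ of period $2\pi$ in its first argument and boundary amplitude $r$, at
\[
\mu=\mu_*(\sigma)+\mu_2r^2+\mu_4r^4+\cO(r^6).
\]
Conditions on $\mu_2,\mu_4$ refer to $\sigma=\sigma_*$. For $\sigma=0$, the profile $U$ converges exponentially to a constant $u_\infty$ as $x\to\infty$.

Our phase space is $\cX=W^{2,\infty}(0,\infty)$, so initial data need not decay. A solution \emph{converges to the orbit} if $u(t,\cdot)-U(\theta(t),\cdot)\to0$ in $W^{2,\infty}(0,R)$ for every $R$, for some function $\theta$. Convergence to $u_*$ is meant in the same topology. The orbit is \emph{stable} if it is orbitally Lyapunov stable in $\cX$ and all solutions starting close enough converge to it. It is \emph{unstable} if it is not orbitally Lyapunov stable in $\cX$.

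\paragraph{Main results --- statements.}

\begin{theorem}[Dynamics near a nondegenerate Hopf point]\label{t:main}
Suppose $\mu_2\neq0$. There are $\varepsilon_0,\varepsilon_1,C>0$ such that the following holds for $|\mu|+|\sigma-\sigma_*|<\varepsilon_0$, $\sigma\ge0$.
\begin{enumerate}
\item[(i)] Every solution with $\|u(t)-u_*\|_\cX\le\varepsilon_1$ for all $t\geq0$ converges to $u_*$ or to the orbit of the branch at this parameter value.
\item[(ii)] Let $\mu_2>0$. If $\|u_0-u_*\|_\cX<\varepsilon_0$, then the solution is global and
\[
\|u(t)-u_*\|_\cX\le C\big(\|u_0-u_*\|_\cX+(\mu-\mu_*)_+\big)^{1/2}\le\varepsilon_1 .
\]
For $\mu\le\mu_*$ it converges to $u_*$. For $\mu>\mu_*$ the orbit is stable and attracts an open dense subset of this ball of initial data.
\item[(iii)] If $\mu_2<0$, the orbit, which exists for $\mu<\mu_*$, is unstable.
\end{enumerate}
\end{theorem}

In particular, the branch contains all small nonconstant periodic solutions, whatever their period.

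The remaining results concern $\sigma=\sigma_*=0$. Lemma~\ref{l:family} embeds the branch in a family of periodic profiles indexed by the squared amplitude $\rho=r^2$ and a far-field flux $\eta$. Each profile has a growth rate $g$, a frequency $\omega$, and a mean $m$. The branch is given by $g=\eta=0$, and along it
\[
m=u_\infty-u_*,\qquad g_\rho=-g_\mu\,\frac{d\mu}{d\rho},\qquad g_\mu>0 .
\]
The feedback of the far field on the amplitude is measured by $\kappa=g_\eta m_\rho$. As $r\to0$ it tends to
\begin{equation}\label{e:kappa0}
\kappa_0=b^{-3}\Big(f_{yy}+\tfrac{3b}2f_{yq}+\tfrac{b^2}2f_{qq}\Big)\Big(f_{yy}+bf_{yq}+\tfrac{b^2}2f_{qq}\Big).
\end{equation}
The next theorem makes no assumption on $\mu_2,\mu_4,\dots$

\begin{theorem}[Stability criterion]\label{t:crit}
Let $\sigma=0$ and $0<\delta<1$. There is $r_\delta>0$ such that the following holds for orbits of the branch with $0<r<r_\delta$. If $g_\rho>0$, the orbit is unstable. If $g_\rho<0$, set
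\[
\Theta=\kappa r/\sqrt{-g_\rho}.
\]
Then the orbit is stable if $\Theta\le1-\delta$, and unstable if $\Theta\ge1+\delta$.
\end{theorem}

When $\mu_2>0$ we have $\Theta=\cO(r)$, so the stable case applies. Write $\Omega(\eta)$ for the frequency along the curve $g(\rho,\eta)=0$ through the orbit, at fixed $\mu$.

\begin{theorem}[Far field and phase]\label{t:asy}
Let $\sigma=0$, and let $u$ converge to an orbit covered by the stable case of Theorem~\ref{t:crit}. Then $|u(t,x)-U(\theta(t),x)|\le C(1+x)t^{-1/2}$ for a suitable $\theta$. Suppose also that $x(|u_0-u_+|+|u_0'|+|u_0''|)$ is integrable for some constant $u_+$, and put $\eta_1=(u_\infty-u_+)/\sqrt\pi$. Then, as $t\to\infty$,
\begin{align}
u(t,x)&=U(\theta(t),x)+(u_+-u_\infty)\erf\Big(\frac x{2\sqrt t}\Big)+\cO(t^{-1/2})\quad\text{uniformly in }x\ge0,\label{e:erf}\\
\theta(t)&=\Omega(0)t+2\Omega'(0)\eta_1\sqrt t+\tfrac12\Omega''(0)\eta_1^2\log t+\theta_\infty+\cO(t^{-1/4}).\label{e:phase}
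\end{align}
\end{theorem}

\begin{remark}[No asymptotic phase]
Formula \eqref{e:erf} confirms the expectation in \cite[Remark 1.5]{PS}. Taking $x$ large and fixed shows that the rate $t^{-1/2}$ is attained when $u_+\neq u_\infty$. If $\Omega'(0)\eta_1\neq0$, then by \eqref{e:phase} the solution approaches the orbit but no single solution on it.
\end{remark}

\begin{theorem}[Degenerate Hopf points]\label{t:deg}
Let $\sigma=0$ and $\mu_2=0<\mu_4$, so that the branch is supercritical. Put $\ell=\mu_4\,\partial_\mu\Re\lambda_*$ and $\Theta_0=\kappa_0/\sqrt{2\ell}$.
\begin{enumerate}
\item[(i)] For small $\mu>0$, the orbit is stable if $\Theta_0<1$ and unstable if $\Theta_0>1$.
\item[(ii)] There is an absolute constant $\Theta_1>1$ with the following property. If $1<\Theta_0<\Theta_1$, then for every small $\mu>0$ there is a nonempty open set of initial data whose solutions satisfy $\sup_t\|u(t)-u_*\|_\cX\le C\mu^{1/4}$ and converge neither to $u_*$ nor to the orbit.
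\end{enumerate}
\end{theorem}

For an example, take
\begin{equation}\label{e:ex}
f=-y+y^2+\gamma y^3+\gamma_5y^5+(\sqrt2+\mu)q,\qquad \gamma_c=\frac{4\sqrt2-6}9 .
\end{equation}
For $\gamma_5=0$ this is, up to scaling, the family of \cite[\S3]{PS} with nonzero quadratic term.

\begin{cor}[Example]\label{c:ex}
Let $\sigma=0$ in \eqref{e:sys}, \eqref{e:ex}, and let $\mu>0$ be small.
\begin{enumerate}
\item[(i)] If $\gamma<\gamma_c$, then $\mu_2>0$, $u_\infty\ne0$ and $\Omega'(0)\neq0$. Hence no compactly supported perturbation of the equilibrium that converges to the orbit has an asymptotic phase.
\item[(ii)] If $\gamma=\gamma_c$, then $\mu_2=0$, $\kappa_0=\sqrt2$, and
\[
\sqrt2\,\mu_4=\ell=\frac{184-60\sqrt2+5\sqrt3}{108}-\frac58\gamma_5=0.998217\ldots-\frac58\gamma_5 .
\]
Thus for $\gamma_5=0$ the branch is supercritical and unstable. Theorem~\ref{t:deg}(ii) applies for an open interval of values of $\gamma_5$.
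\end{enumerate}
\end{cor}

\paragraph{Hopf bifurcation and essential spectrum.}
With a spectral gap, exchange of stability is classical \cite{CR,Ki}. For fixed $\sigma>0$, Theorem~\ref{t:main} is essentially the center-manifold picture noted in \cite[Remark 4.3]{PS}. What is new is the case $\sigma=0$ and the uniformity as $\sigma\downarrow0$. The sequel \cite{P} treats bounded intervals, where essential spectrum is absent. Bifurcation and exchange of stability with marginal continuous spectrum were studied in \cite{BKSS,KS} for equations with advection, which allows one to open a gap for the linearization with exponential weights. No such weights are available here. The nonlocal center manifolds of \cite{FS} require exponentially localized kernels, whereas ours decay like $t^{-3/2}$.

\paragraph{Memory and fractional equations.}
Put $J(t)=(\pi t)^{-1/2}$, so that $J*\dot m$ is the half derivative of $m$. The mechanism behind our results is the approximate system
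\begin{equation}\label{e:formal}
\dot\rho\approx2\rho\,g(\rho,\eta),\qquad\dot\theta\approx\omega(\rho,\eta),\qquad \eta\approx\eta_0(t)+J*\dot m,
\end{equation}
where $\eta_0$ depends only on the initial data. Lemma~\ref{l:red} is its rigorous form. With $k=\sqrt\lambda$, the linearization at an orbit has the characteristic polynomial
\begin{equation}\label{e:char}
k^2-2\rho\kappa k-2\rho g_\rho .
\end{equation}
Theorem~\ref{t:crit} corresponds to Matignon's sector condition $|\arg k|>\pi/4$ \cite{M} for this polynomial. The middle term does not affect stability when $\mu_2\ne0$, in agreement with \cite[Theorem 4.1]{PS}. For periodic solutions of fractional equations, see \cite{H} on Floquet theory and its limitations, and \cite{Y} on existence by degree theory.

The proofs use several known ideas. That the Lyapunov--Schmidt bifurcation function should govern the amplitude goes back to \cite{OH}. The convergence proof is a fluctuation argument in the manner of \cite{HHG}. Destabilization of a supercritical pattern by a neutral mean field is known for spatial patterns \cite{MC}.

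\paragraph{Outline.}
Section~\ref{s:2} introduces coordinates and the family of profiles. Section~\ref{s:3} proves Theorem~\ref{t:main}, and Section~\ref{s:4} proves Theorems~\ref{t:crit} and~\ref{t:asy}. Section~\ref{s:5} treats degenerate points and the example. Section~\ref{s:6} lists what remains open.

\section{Coordinates and periodic profiles}\label{s:2}

The constants $C,c_0,c_1,c_2>0$ are uniform in small amplitudes and in parameters near $(0,\sigma_*)$. Constants $C_*$ may depend on the orbit. We write $\ip j\phi=\int_0^\infty j\phi\,dx$, and $*$ is convolution over $[0,t]$. Set
\[
K(t)=t^{-1/2}(1+t)^{-1}.
\]

\paragraph{The initial-value problem.}
Solving the bulk equation with $u_0\in\cX$ gives
\[
q(t)=-e^{-\sigma^2t}J(t)\int_0^\infty e^{-x^2/4t}u_0'(x)\,dx+(e^{-\sigma^2t}J)*(\dot y+\sigma^2y).
\]
The first term is continuous on $[0,\infty)$. Together with $\dot y=f$, this is a weakly singular Volterra system for $(y,q)$. By the contraction principle it has a unique continuous solution, which depends smoothly on $u_0$ and exists as long as it is bounded. The function $\partial_tu$ is the bounded solution of the bulk equation with boundary value $\dot y$ and initial value $u_0''-\sigma^2u_0$. Hence $u(t)\in\cX$, and $\partial_{xx}u$ is continuous up to the boundary for $t>0$.

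\paragraph{Splitting off the Hopf mode.}
Subtract $u_*$ from $u$, and write the boundary equation as $\dot y=ay+bq+|\nu|^2N$, with $N=\cO(y^2+q^2)$. Define
\[
w=\frac{\partial_{xx}u+b\,\partial_xu+|\nu|^2u}{|\nu|^{2}},\qquad \zeta=\frac{q-\bar\nu y}{i\Im\nu},\qquad \cI w=\frac{|\nu|^2}{i\Im\nu}\ip{e^{-\nu x}}w,\qquad z=\zeta-\cI w .
\]
Then $y=\Re\zeta$ and $q=\Re(\nu\zeta)$, so we regard $N$ as a real function of $\zeta\in\C$. One recovers $u$ from $(\zeta,w)$ by solving an initial-value problem in $x$, whose fundamental solutions $e^{-\nu x},e^{-\bar\nu x}$ decay. Therefore $u\mapsto(z,w)$ is an isomorphism $\cX\to\C\times L^\infty$.

\begin{lemma}\label{l:zw}
With $c=2\nu|\nu|^2/(i\Im\nu)$, solutions of \eqref{e:sys} satisfy
\begin{equation}\label{e:zw}
\dot z=\lambda_*z+cN(\zeta),\qquad \partial_tw=\partial_{xx}w-\sigma^2w,\qquad w(t,0)=N(\zeta),\qquad\zeta=z+\cI w .
\end{equation}
\end{lemma}
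\begin{proof}
The equations for $w$ follow from $\partial_{xx}u(t,0)=\dot y+\sigma^2y$ and $|\nu|^2=-a-\sigma^2$. Put $\hat u=\ip{e^{-\nu x}}u$. Integration by parts gives $z=c|\nu|^{-2}(y-b\hat u)$ and $\frac d{dt}\hat u=q-\nu y+\lambda_*\hat u$. Since $\lambda_*=a+b\nu$, we get $\frac d{dt}(y-b\hat u)=\lambda_*(y-b\hat u)+|\nu|^2N$.
\end{proof}

The same proof applies if a continuous forcing $\varepsilon(t)$ is added to $N$. By the maximum principle, $\|w(t)\|_\infty\le\|w(0)\|_\infty+\sup|N+\varepsilon|$.

\paragraph{Heat kernel estimates.}
Let $S(t)$ be the Dirichlet semigroup of $\partial_{xx}-\sigma^2$, and let $P(t,x)=\frac{x}{2\sqrt\pi t^{3/2}}e^{-x^2/4t-\sigma^2t}$ be the Poisson kernel. For $|j(x)|\le Ce^{-c_1x}$,
\begin{equation}\label{e:heat}
\begin{gathered}
|\ip j{S(t)\phi}|\le C(1+t)^{-1/2}\|\phi\|_\infty,\qquad |\ip j{P(t)}|\le CK(t),\\
|\ip j{S(t)\phi}|\le C(1+t)^{-3/2}(\|\phi\|_\infty+\|x\phi\|_1).
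\end{gathered}
\end{equation}
Indeed, $S(t)1\le xJ(t)$, and the kernel of $S(t)$ is at most $Cxx't^{-3/2}$. For $\sigma=0$, the function $S(t)\phi$ is odd in $x$ with third derivative $\cO(t^{-3/2}\|\phi\|_\infty)$, and $S(t)1=\erf(x/2\sqrt t)$. Hence
\begin{equation}\label{e:heat0}
\begin{gathered}
|\ip j{S(t)1}-\ip jxJ(t)|\le CK(t),\\
|\ip j{S(t)\phi}|\le C(1+t)^{-3/2}\|\phi\|_\infty\quad\text{if }\ip jx=0 .
\end{gathered}
\end{equation}
Finally, let $\bar w$ solve the bulk equation with boundary value bounded by $\psi(t)$ and source bounded by $\psi(t)e^{-c_1x}$. Then
\begin{equation}\label{e:rec}
\|\bar w(t)-S(t)\bar w(0)\|_\infty\le C\sup_{[t/2,t]}\psi+\frac Ct\int_0^{t/2}\psi .
\end{equation}
This follows from $\int_0^\infty P\,dt\le1$, $\int_0^\infty S(t)e^{-c_1x}dt\le c_1^{-2}$, $P\le C/t$, and $\|S(t)\phi\|_\infty\le C\|x\phi\|_1/t$.

\paragraph{A family of profiles.}
In the next lemma, $\eta=0$ if $\sigma>0$, while $|\eta|\le c_0r$ is allowed if $\sigma=0$. We write $A=re^{i\theta}$.

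\begin{lemma}\label{l:family}
For small $r$ there are real numbers $g,\omega$ and functions $Z(\theta)$, $W(\theta,x)$, bounded and $2\pi$-periodic in $\theta$, such that $Z$ has first Fourier mode $A$ and
\[
\begin{gathered}
\omega Z_\theta+gA=\lambda_*Z+cN(\cZ),\qquad\omega W_\theta=W_{xx}-\sigma^2W,\\
W(\theta,0)=N(\cZ),\qquad\cZ=Z+\cI(W-\eta x).
\end{gathered}
\]
Write $W=me^{-\sigma x}+\Wo$, where $\Wo$ has mean zero in $\theta$. Then $(g+i\omega-\lambda_*)/r$ and $m/r^2$ are smooth in $(r,\eta/r,\mu,\sigma)$ up to $r=0$. If $D$ denotes the derivative in $(A,\eta)$, then
\begin{equation}\label{e:fam}
|Z-A|+|W|\le Cr^2,\qquad|D(Z-A)|+|Dm|\le Cr,\qquad|D\Wo|\le Cre^{-c_1x}.
\end{equation}
For $\eta=0$, the functions $g,\omega,m$ are smooth in $\rho=r^2$.
\end{lemma}
\begin{proof}
Let $N_n$ be the Fourier coefficients of $N(\cZ)$. Put $k_n=\sqrt{in\omega+\sigma^2}$ for $n\neq0$, and $k_0=\sigma$. Then $W=\sum N_ne^{in\theta-k_nx}$, and the coefficients of $Z$ with $n\ne1$ are $cN_n/(in\omega-\lambda_*)$. With $\cZ=r\tilde\cZ$, the problem becomes
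\[
\tilde\cZ=e^{i\theta}-\frac\eta r\,\cI x+\mathcal M\big[r^{-1}N(r\tilde\cZ)\big],\qquad g+i\omega=\lambda_*+c\big[r^{-1}N(r\tilde\cZ)\big]_1 .
\]
Here $\mathcal M$ is the Fourier multiplier with symbol $\cI e^{-k_nx}+c/(in\omega-\lambda_*)$, the second term being omitted for $n=1$. It is bounded on $H^3(S^1)$ and smooth in $(\omega,\mu,\sigma)$.

The map $r^{-1}N(r\tilde\cZ)$ is smooth on $H^3(S^1)$ and vanishes at $r=0$. The implicit function theorem therefore gives $(\tilde\cZ,g,\omega)$ as smooth functions of $(r,\eta/r,\mu,\sigma)$. Thus $N(\cZ)$ and $Z-A$ equal $r^2$ times smooth $H^3$-valued functions of these variables. Together with $\Re k_n\ge2c_1|n|^{1/2}$, this yields \eqref{e:fam}.

For $\eta=0$, uniqueness and the symmetry $(r,\theta)\mapsto(-r,\theta+\pi)$ show that $g,\omega,m$ are even in $r$. Smooth even functions of $r$ are smooth in $r^2$.
\end{proof}

At $\eta=0$, zeros of $g$ give periodic solutions of \eqref{e:zw}, and $g=\Re\lambda_*$ at $\rho=0$. Solving $g=0$ for $\mu$ recovers the branch of \cite{PS}. Our $r$ differs from theirs by $\cO(r^3)$, which changes neither $\mu_2$ nor, when $\mu_2=0$, the value of $\mu_4$. In particular, $g_\rho$ and $-\mu_2$ have the same sign at the Hopf point.

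At $\mu=\sigma=0$ we have $\nu=\frac b2(1+i)$, $\cI x=-2/b$ and $c=2(1-i)|\nu|^2$. To leading order the profile therefore has $y=\Re A+2\eta/b$ and $q=\Re(\nu A)+\eta$. Inserting this in the quadratic part of $N$ gives, in the limit $r,\eta/r\to0$,
\begin{equation}\label{e:coef}
m_\rho=\frac{f_{yy}+bf_{yq}+\frac{b^2}2f_{qq}}{2b^2},\qquad g_\eta+i\omega_\eta=\frac2b(1-i)f_{yy}+(3-i)f_{yq}+bf_{qq}.
\end{equation}
This proves \eqref{e:kappa0}.

\section{Proof of Theorem~\ref{t:main}}\label{s:3}

In this section $\eta=0$, and $|g_\rho|\ge c_2$ for all small $\rho$. We derive two inequalities for the amplitude and the remainder, and deduce from them convergence, boundedness, stability, and density of the basin.

\paragraph{Modulation inequalities.}
For later use we allow a forcing $\varepsilon(t)$ in $N$. It is zero except in Lemma~\ref{l:barrier} and in the last step of this section.

By \eqref{e:fam}, $Z$ is a $C^1$-diffeomorphism near $A=0$. For a small solution, define $A(t)$ by $z=Z(A)$, and set
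\[
v=w-W(A),\qquad\xi=\zeta-\cZ(A)=\cI v,\qquad\Delta=N(\zeta)-N(\cZ)+\varepsilon,\qquad E=\dot A-i\omega A .
\]
Then $|\Delta|\le C(r+|\xi|)|\xi|+|\varepsilon|$. Lemmas~\ref{l:zw} and~\ref{l:family} give
\[
E=(DZ)^{-1}(gA+c\Delta),\qquad \partial_tv=\partial_{xx}v-\sigma^2v-\dot me^{-\sigma x}-D\Wo E,\qquad v(t,0)=\Delta .
\]
Since $\dot\rho=2\Re(\bar AE)$, Duhamel's formula and \eqref{e:heat} yield
\begin{align}
|\dot\rho-2\rho g|&\le C(r^3|g|+r|\Delta|),\label{e:rho}\\
|\xi|&\le|h|+CK*(|\Delta|+\rho|g|)+|M|.\label{e:xi}
\end{align}
Here $h(t)=\cI S(t)v(0)$ and $M=J_0*\dot m$, with $J_0(t)=\cI S(t)e^{-\sigma x}$. We have $\dot J_0=-\cI P$, so
\[
M(t)=\int_0^t\cI P(t-s)\,\big(m(t)-m(s)\big)\,ds+J_0(t)\big(m(t)-m(0)\big).
\]
Use $|m(t)-m(s)|\le C\min\{\osc\rho,(t-s)\sup|\dot\rho|\}$, where $\osc$ and $\sup$ refer to $[0,t]$. This gives
\begin{equation}\label{e:M}
|M|\le C\big(\osc\rho\cdot\sup|\dot\rho|\big)^{1/2}.
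\end{equation}

\paragraph{Convergence.}
Let the solution stay small for all $t\geq0$. Put
\[
\bar\rho=\limsup\rho,\qquad\underline\rho=\liminf\rho,\qquad\bar\xi=\limsup|\xi|,\qquad G=\max_{[\underline\rho,\bar\rho]}|g| .
\]
We have $h\to0$. By Fatou's lemma, the formula for $M$ gives $\limsup|M|\le C\bar\rho$, and also
\[
\limsup|M|\le C\big((\bar\rho-\underline\rho)\limsup|\dot\rho|\big)^{1/2}.
\]
The first bound and \eqref{e:xi} give $\bar\xi\le C\bar\rho$. Hence $\limsup|\Delta|\le C\bar\rho^{1/2}\bar\xi$.

Suppose $\bar\rho>0$, and let $I=[\max\{\underline\rho,\bar\rho/4\},\bar\rho]$. We claim that $|g|\le C\bar\xi$ on $I$. If this failed at $\rho_1\in I$ with $C$ large, then by \eqref{e:rho} the derivative $\dot\rho$ would have a fixed sign, and be bounded away from zero, whenever $t$ is large and $\rho(t)$ is near $\rho_1$. At late times $\rho(t)$ could then cross a neighborhood of $\rho_1$ at most once. This is impossible, because every point of $[\underline\rho,\bar\rho]$ is a limit point of $\rho(t)$.

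Since $|g_\rho|\ge c_2$, the claim gives $\bar\rho-\underline\rho\le\frac43|I|\le C\bar\xi$, and then $G\le C\bar\xi$. Now \eqref{e:rho} gives $\limsup|\dot\rho|\le C\bar\rho\bar\xi$. By \eqref{e:xi} and the second bound on $M$,
\[
\bar\xi\le C\bar\rho^{1/2}\,\bar\xi .
\]
As $\bar\rho$ is small, $\bar\xi=0$. Therefore $\underline\rho=\bar\rho$ and $G=0$.

Whether or not $\bar\rho>0$, we have shown that $\rho\to\rho_\infty$ with $\rho_\infty g(\rho_\infty)=0$, and that $\xi,\Delta,E\to0$. Apply \eqref{e:rec} to
\begin{equation}\label{e:wbar}
\bar w=w-\Wo(A)-m(\rho_\infty)e^{-\sigma x}.
\end{equation}
Its boundary value is $m(\rho)-m(\rho_\infty)+\Delta$ and its source is $-D\Wo E$. Since $S(t)\bar w(0)\to0$ locally uniformly, so does $\bar w$. Recovering $u$ from $(\zeta,w)$ proves (i).

\paragraph{Boundedness.}
Let $\mu_2>0$, so that $g(\rho)\le\Re\lambda_*-c_2\rho$. Put $\epsilon=\|u_0\|_\cX>0$ and $R^2=C_1(\epsilon+(\Re\lambda_*)_+)$. We first fix $C_1$ large and then take $\varepsilon_0$ small; $o(1)$ refers to $\varepsilon_0\to0$.

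Initially $r,|\xi|<R$. As long as $r,|\xi|\le R$, inequality \eqref{e:rho} gives $|\dot\rho|\le o(1)R^2$. Then \eqref{e:xi} and \eqref{e:M} give
\[
|\xi|\le C\epsilon+o(1)R^2<R .
\]
At a first time with $r=R$ we would have $g\le-c_2R^2/2$, and hence $\dot\rho\le R^2(-c_2R^2/2+C|\xi|)<0$. This is a contradiction. So $|\zeta|\le CR$ for all times, which proves the bound in (ii). For $\mu\le\mu_*$ the function $g$ has no positive zero, and (i) gives convergence to $u_*$.

\paragraph{Stability and instability of the orbit.}
Let $\rho_*=r_*^2>0$ be a small zero of $g$.

\begin{lemma}\label{l:barrier}
Let $\mu_2>0$. If $d=|\rho(0)-\rho_*|+\sup|h|+\sup|\varepsilon|$ is small enough, depending on $\rho_*$, then $|\rho-\rho_*|+|\xi|+|E|\le C_*d$ for as long as the forcing is defined.
\end{lemma}
\begin{proof}
Let $X$ and $\Xi$ be the suprema of $|\rho-\rho_*|$ and $|\xi|$ over an interval $[0,T]$ on which both are at most $\rho_*/2$. By \eqref{e:rho}, $|\dot\rho|\le C\rho_*(X+\Xi)+Cd$. Then \eqref{e:xi} and \eqref{e:M} give
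\begin{equation}\label{e:Xi}
\Xi\le Cr_*X+Cd/r_* .
\end{equation}
Since $g_\rho\le-c_2$, inequality \eqref{e:rho} also gives
\[
\tfrac d{dt}|\rho-\rho_*|\le-\tfrac{c_2}2\rho_*|\rho-\rho_*|+C\rho_*\Xi+Cr_*d .
\]
So $X\le C\Xi+Cd/r_*$. Together with \eqref{e:Xi}, this gives $X+\Xi\le Cd/r_*$. The bound extends to all times by continuity, and the bound on $E$ follows from its formula.
\end{proof}

With $\varepsilon=0$, the lemma and \eqref{e:rec}, applied to \eqref{e:wbar} with $\rho_\infty=\rho_*$, give orbital Lyapunov stability. By (i), nearby solutions converge to the orbit.

The basin is open. Indeed, if a solution converges to the orbit, then $v(T)$ is bounded and tends to zero locally uniformly as $T\to\infty$. By \eqref{e:heat}, $\sup_t|\cI S(t)v(T)|\to0$. Lemma~\ref{l:barrier} therefore applies from some time $T$ on, both to this solution and to all solutions with nearby initial data.

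Now let $\mu_2<0$. Take $v(0)=0$ and $\rho(0)$ slightly larger than $\rho_*$. Since $h=\varepsilon=0$, the derivation of \eqref{e:Xi} gives $\Xi\le Cr_*X$. At any time $T$ with $\rho(T)-\rho_*=X$, inequality \eqref{e:rho} then gives $\dot\rho(T)\ge\frac{c_2}4\rho_*X$. So $\rho-\rho_*$ increases exponentially until it reaches $\rho_*/2$. This proves (iii).

\paragraph{Density of the basin.}
Let $\mu_2>0$ and $\Re\lambda_*>0$. Consider \eqref{e:zw} with zero initial data and with $N$ replaced by $n=B(t)\zeta+\varepsilon(t)$. Here $B(t):\C\to\mathbb R$ is real-linear, bounded and continuous in $t$, and $|B(t)|\le\beta$ for $t\ge T$. The solution is $\zeta=(ce^{\lambda_*t}+\cI P)*n$. If $\zeta$ and $\varepsilon$ are bounded, then
\begin{equation}\label{e:solv}
\int_0^\infty e^{-\lambda_*s}n(s)\,ds=0,\qquad\zeta=\cI P*n-c\int_t^\infty e^{\lambda_*(t-s)}n(s)\,ds .
\end{equation}
Hence $\|\zeta\|_\infty\le C_*\|n\|_\infty$. Take $\beta$ small, depending only on the parameters. With Gronwall's inequality on $[0,T]$, bounded solutions then satisfy $\|\zeta\|_\infty\le C(T)\|\varepsilon\|_\infty$. The forcings $\varepsilon\in C_0([0,\infty))$ with bounded response therefore form a closed subspace $\mathcal E$.

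This subspace is proper. Take $\varepsilon=\phi(\cdot-T)$, where $\phi$ is a fixed function supported in $[0,1]$ with $\int e^{-\lambda_*s}\phi\,ds\ne0$. Then $n=0$ before time $T$. A bounded response would have $\|n-\varepsilon\|_\infty\le C_*\beta$, which contradicts the first identity in \eqref{e:solv} for small $\beta$.

Let $\mathcal W_T$ be the relatively closed set of data in the $\varepsilon_0$-ball with $|\zeta(t)|\le\beta'$ for all $t\ge T$. Here $\beta'$ is chosen so that $|DN|\le\beta$ on $\{|\zeta|\le\beta'\}$. Suppose $u_0$ is an interior point of $\mathcal W_T$. Perturb it by $s\sin(\varkappa x)$, form the difference quotient in $s$, and subtract $e^{-(\varkappa^2+\sigma^2)t}\sin(\varkappa x)$. The result is a bounded solution of the linear problem above, with $B$ a secant slope of $N$ and
\[
\varepsilon=-\varkappa|\nu|^{-2}f_q(t)\,e^{-(\varkappa^2+\sigma^2)t},
\]
where $f_q(t)$ is the corresponding secant slope of $f$. The bound on $\zeta$ is uniform in $s$, so we may let $s\to0$.

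For the linearization along the solution through $u_0$, we conclude that $\mathcal E$ contains $f_q(t)e^{-(\varkappa^2+\sigma^2)t}$ for every $\varkappa>0$. Since $f_q(t)$ is close to $b>0$, these functions span a dense subspace of $C_0([0,\infty))$ by the Stone--Weierstrass theorem. This contradicts the fact that $\mathcal E$ is closed and proper.

So each $\mathcal W_T$ is nowhere dense. By (i), all data in the ball outside $\bigcup_{T\in\mathbb N}\mathcal W_T$ converge to the orbit. Baire's theorem completes the proof of Theorem~\ref{t:main}.\qed

\section{Stability and asymptotics without degradation}\label{s:4}

From now on $\sigma=0$, and nothing is assumed about $\mu_2$. We use the norms
\[
\|\phi\|=\sup_{0\le t\le T}(1+t/L)^p|\phi(t)|,\qquad p\in\{0,\tfrac12,\tfrac54\},\quad L\ge1 .
\]
Convolution with $\varkappa K(\varkappa t)$ has norm bounded by an absolute constant whenever $\varkappa L\ge1$. To see this, scale to $\varkappa=1$. The range $s\ge t/2$, and the whole integral when $t\le L$, contribute at most $2^p\|K\|_1$. The rest contributes at most
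\[
C(t/L)^pt^{-3/2}L\int_0^{t/L}(1+s)^{-p}ds\le C .
\]

\paragraph{Reduction to amplitude and flux.}
Fix $\chi\in C_c^\infty(0,\infty)$ with $\ip\chi1=0$ and $\ip\chi x=-1$. For small $r_*=\rho_*^{1/2}$, consider the region $r_*/2\le r\le2r_*$, $|\eta|\le c_0r_*/2$. By \eqref{e:fam}, the map $(A,\eta)\mapsto(Z,\eta+\ip\chi W)$ is a near-identity diffeomorphism there. We define $C^1$-functions $A(t),\eta(t)$ by equating this map to $(z,\ip\chi w)$.

Define $v=w-W(A,\eta)$, $\xi=\zeta-\cZ(A,\eta)$, $\Delta$ and $E$ as before. Then
\[
\eta=\ip\chi v,\qquad\xi=\cI v+\eta\,\cI x=:\ip{j_0}v,\qquad\ip{j_0}x=\ip{\chi''}x=0 .
\]
The initial data enter through
\[
\eta_0(t)=\ip\chi{S(t)v(0)},\qquad H(t)=|\ip{j_0}{S(t)v(0)}|+|\ip{\chi''}{S(t)v(0)}| .
\]
By \eqref{e:heat} and \eqref{e:heat0},
\begin{equation}\label{e:data}
|\eta_0|\le C(1+t)^{-1/2}\|v(0)\|_\infty,\qquad H\le C(1+t)^{-3/2}\|v(0)\|_\infty .
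\end{equation}

\begin{lemma}[Reduced system]\label{l:red}
Suppose that on $[0,T]$ the solution lies in the region above and $|\xi|\le r_*$. With $g,\omega,m$ evaluated at $(\rho(t),\eta(t))$,
\begin{align}
\|\dot A/A-g-i\omega\|&\le C(r_*\|g\|+\|H\|),\label{e:R1}\\
\|\eta-\eta_0-J*\dot m\|+\|\dot\eta\|+\|\dot m\|+\|\xi\|&\le C(\rho_*\|g\|+\|H\|).\label{e:R2}
\end{align}
\end{lemma}
\begin{proof}
We now have
\[
E=(D_AZ)^{-1}(gA+c\Delta-Z_\eta\dot\eta),\qquad\partial_tv=\partial_{xx}v-\dot m-F,\qquad v(t,0)=\Delta,
\]
with $F=D_A\Wo E+\Wo_\eta\dot\eta$. Put $\psi=|E|+|\dot\eta|+|\xi|$. By \eqref{e:fam},
\[
|\Delta|+|\dot m|+e^{c_1x}|F|\le Cr_*\psi,\qquad|E-gA|\le Cr_*(r_*|g|+|\xi|+|\dot\eta|).
\]
Duhamel's formula, \eqref{e:heat} and \eqref{e:heat0} give, for exponentially decaying $j$,
\[
\ip jv=\ip j{S(t)v(0)}-\ip jx\,J*\dot m+\cO(r_*K*\psi).
\]
Apply this with $j=\chi,j_0,\chi''$, and use $\dot\eta=\ip{\chi''}v-\ip\chi F$. The left side of \eqref{e:R2} is then at most $C(\|H\|+r_*\|\psi\|)$. Combined with the bound on $E$, this gives $\|\psi\|\le C(r_*\|g\|+\|H\|)$. Both estimates follow.
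\end{proof}

\paragraph{The linear equation.}
We describe causal convolution operators by their Laplace symbols in $k=\sqrt\lambda$. For $X(0)=0$, the map $X\mapsto J*\dot X$ has symbol $k$.

\begin{lemma}\label{l:lin}
Let $k_1,k_2\neq0$ satisfy $\big||\arg k_j|-\frac\pi4\big|\ge\delta'>0$, and let $L\ge|k_j|^{-2}$. Suppose $X\in C^1$, $X(0)=0$, and
\begin{equation}\label{e:lin}
\dot X-(k_1+k_2)J*\dot X+k_1k_2X=G .
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(a)] $|\arg k_j|>\pi/4$ for $j=1,2$;
\item[(b)] $|\arg k_1|<\pi/4$, $p=0$, $T=\infty$, and $X,\dot X$ are bounded.
\end{enumerate}
Then $\|\dot X\|\le C(\delta')\|G\|$ and $\|X\|+\|J*\dot X\|\le C(\delta',k_1,k_2)\|G\|$. In case (b), moreover, $\int_0^\infty e^{-k_1^2t}G\,dt=0$.
\end{lemma}
\begin{proof}
Let $T_j$ have symbol $k_j/(k-k_j)$. Suppose first that $|\arg k_j|>\pi/4$, and scale to $|k_j|=1$. In the sector $|\arg\lambda|\le\pi/2+\delta'$ the symbol is analytic, is $\cO(|\lambda|^{-1/2})$, and equals $-1+\cO(|\lambda|^{1/2})$. Deform the inversion contour to the two boundary rays, joined by an arc of radius $1/t$. This bounds the kernel by $C(\delta')\min\{t^{-1/2},t^{-3/2}\}$. Hence $T_j$ has norm at most $C(\delta')$.

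If $|\arg k_j|<\pi/4$, write
\[
\frac{k_j}{k-k_j}=\frac{2k_j^2}{\lambda-k_j^2}+\frac{k_j}{k+k_j}.
\]
The last term is of the type just treated. If $\phi$ and $T_j\phi$ are both bounded, then $\int_0^\infty e^{-k_j^2s}\phi\,ds=0$, and the first term acts as $-2k_j^2\int_t^\infty e^{k_j^2(t-s)}\phi(s)\,ds$. So again $\|T_j\phi\|\le C(\delta')\|\phi\|$.

Put $X_1=J*\dot X-k_2X$ and $X_2=J*\dot X-k_1X$. In case (b) these functions and $G$ are bounded, because the argument for \eqref{e:M} gives
\begin{equation}\label{e:interp}
|J*\dot X|\le C(\osc X\cdot\sup|\dot X|)^{1/2}.
\end{equation}
All assertions now follow from
\[
k_jX_j=T_jG,\qquad k_2X=T_2X_1,\qquad\dot X=G+k_1X_1+k_2X_2+k_1k_2X .\qedhere
\]
\end{proof}

Fix an orbit, $g(\rho_*,0)=0$, that falls under one of the cases of Theorem~\ref{t:crit}. Derivatives of $g$ and $m$ are now evaluated at $(\rho_*,0)$. Let $k_1,k_2$ be the roots of \eqref{e:char}, and put $L=\max\{1,|k_1|^{-2},|k_2|^{-2}\}$.

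If $g_\rho>0$, the roots are real with opposite signs. If $g_\rho<0$, they are a positive multiple of the roots of $k^2-\sqrt2\,\Theta k+1$. So the hypothesis on $k_1,k_2$ in Lemma~\ref{l:lin} holds with $\delta'$ depending only on $\delta$. Both arguments exceed $\pi/4$ in modulus precisely when $g_\rho<0$ and $\Theta<1$.

\paragraph{Comparison with an approximate solution.}
Let $(\rho_a,\eta_a)(t)$ be a $C^1$-curve with the same initial value as $(\rho,\eta)$. Let $g_a,m_a$ be the values of $g,m$ along it, and put
\[
X=\rho-\rho_a,\qquad Y=\eta-\eta_a,\qquad\cH=\|H\|+\|\dot\rho_a\|+\|\dot\eta_a\|+\|\eta_0+J*\dot m_a-\eta_a\| .
\]

\begin{lemma}\label{l:comp}
Let $r_*<r_\delta$. Suppose that $|\xi|\le r_*$ on $[0,T]$, and that both curves stay in a small enough neighborhood of $(\rho_*,0)$, which may depend on the orbit. Then $X$ solves \eqref{e:lin} with $G=2\rho_*(g_a+\Psi)$. In either case of Lemma~\ref{l:lin},
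\[
\|\Psi\|\le C(\delta)r_*\|g_a\|+C_*\cH,\qquad\|X\|+\|Y\|+\|g\|\le C_*(\|g_a\|+\cH).
\]
\end{lemma}
\begin{proof}
Let $o(1)$ denote quantities that tend to zero with the size of the neighborhood, the orbit being fixed. Put
\[
\tilde m=m-m_a,\qquad\Pi=\|\dot X\|+o(1)(\|X\|+\|Y\|)+C_*\cH .
\]
Terms $\cO(\cdot)$ are measured in $\|\cdot\|$, with uniform constants. The real part of \eqref{e:R1} gives $\rho_*\|g\|\le C\Pi$. By \eqref{e:R2}, both $\dot{\tilde m}$ and $Y-J*\dot{\tilde m}$ are $\cO(\Pi)$.

Let $\cD$ be the bounded operator with symbol $k/(1+k)$. We use the identity
\[
k-\frac k{1+\beta k}=\frac{\beta}{1+\beta k}\,\lambda,\qquad\tfrac12\le\beta\le2,
\]
in which the factor multiplying $\lambda$ has kernel $\cO(K)$. With $\beta=1$ and $\tilde m(0)=0$, it gives $Y=\cD\tilde m+\cO(\Pi)$. Since $\tilde m=m_\rho X+m_\eta Y+\cO(\Pi)$, we obtain
\[
(1-m_\eta\cD)Y=m_\rho\cD X+\cO(\Pi).
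\]
As $m_\eta=\cO(r_*)$, the operator on the left is boundedly invertible, and $(1-m_\eta\cD)^{-1}\cD$ has symbol $k/(1+\beta k)$ with $\beta=1-m_\eta$. The identity now gives
\[
Y=m_\rho J*\dot X+\cO(\Pi),\qquad\text{so}\qquad g=g_a+g_\rho X+\kappa J*\dot X+\cO(\Pi).
\]
Here we used that $m_\rho$ and $g_\eta$ are uniformly bounded. Inserting this in \eqref{e:R1} yields \eqref{e:lin}, with
\[
\|\Psi\|\le C\|\dot X\|/r_*+o(1)(\|X\|+\|Y\|)+C_*\cH .
\]
By Lemma~\ref{l:lin},
\[
\|\dot X\|\le C(\delta)\rho_*\|g_a+\Psi\|,\qquad\|X\|+\|Y\|\le C_*(\|g_a+\Psi\|+\cH).
\]
Hence $\|\Psi\|\le(C(\delta)r_*+o(1))\|g_a+\Psi\|+C_*\cH$. Choose first $r_\delta$ and then the neighborhood small, and absorb $\Psi$ on the left.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:crit}.}
Suppose $g_\rho<0$ and $\Theta\le1-\delta$. Take
\[
(\rho_a,\eta_a)=(\rho_*,0)+e^{-t}(\rho(0)-\rho_*,\eta(0)).
\]
Let $d$ be the distance of $u_0$ from the orbit. By \eqref{e:data}, $\|g_a\|+\cH\le C_*d$ for $p=0$ and $p=\frac12$, uniformly in $T$. For small $d$, Lemmas~\ref{l:red} and~\ref{l:comp} with $p=0$ show by continuity that their own hypotheses persist for all time. With $p=\frac12$ they give
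\begin{equation}\label{e:half}
|\rho-\rho_*|+|\eta|+|\dot\eta|+|\xi|+|E|\le C_*d\,(1+t)^{-1/2}.
\end{equation}
Apply \eqref{e:rec} to $\bar w=w-\Wo(A,\eta)-m(\rho_*,0)$. We obtain
\begin{equation}\label{e:wasy}
\|\bar w(t)-S(t)\bar w(0)\|_\infty\le C_*d\,(1+t)^{-1/2}.
\end{equation}
Since $|S(t)\bar w(0)|\le\|\bar w(0)\|_\infty\min\{1,xJ(t)\}$, the orbit is stable.

In the other two cases we may assume $|\arg k_1|<\pi/4$. Suppose the orbit were Lyapunov stable. Take $v(0)=0$, $\eta(0)=0$, and $\rho(0)\ne\rho_*$ very close to $\rho_*$. Let the comparison curve be constant. Then $\cH=0$, and $g_a$ is a nonzero constant. The hypotheses of Lemma~\ref{l:comp} hold for all time, and $\dot X$ is bounded by \eqref{e:R1}. Case (b) of Lemma~\ref{l:lin} gives
\[
\frac{|g_a|}{|k_1|^2}=\Big|\int_0^\infty e^{-k_1^2t}\Psi\,dt\Big|\le\frac{C(\delta)r_*|g_a|}{\Re k_1^2}.
\]
Since $|k_1|^2/\Re k_1^2\le C(\delta)$, this is impossible for small $r_*$.\qed

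\paragraph{Proof of Theorem~\ref{t:asy}.}
The function $w$ is bounded and converges locally uniformly to the orbit. So the coordinates are defined for large $t$, and $(\rho,\eta,\xi)\to(\rho_*,0,0)$. Shifting the origin of time does not affect the assertions, so we may assume that the solution satisfies the hypotheses of Lemma~\ref{l:comp} for all $t\ge0$. Then \eqref{e:half} and \eqref{e:wasy} hold with some finite $d$. Recovering $u$ gives the bound $C(1+x)t^{-1/2}$.

Now assume the localization hypothesis. We continue to measure $u_+$ and $u_\infty$ from $u_*$, so that $m(\rho_*,0)=u_\infty$. The property $x(w-u_+)\in L^1$ is preserved over finite times. Hence, uniformly in $x$,
\[
S(t)\bar w(0)=(u_+-u_\infty)\erf(x/2\sqrt t)+\cO(t^{-1}).
\]
The first two $x$-derivatives of the error function are $\cO(t^{-1/2})$. Recovering $u$ from \eqref{e:wasy} therefore gives \eqref{e:erf}.

For the phase, let $\rho_\flat(\eta)$ be the local solution of $g(\rho_\flat,\eta)=0$. Put $\tilde\eta=\eta_1(t+T_1)^{-1/2}$ with $T_1$ large. Let $(\rho_a,\eta_a)$ be $(\rho_\flat(\tilde\eta),\tilde\eta)$ plus the multiple of $e^{-t}$ that matches the initial values. Then
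\[
g_a=\cO(e^{-t}),\qquad|\dot\rho_a|+|\dot\eta_a|=\cO(t^{-3/2}),\qquad\dot m_a=\mathrm{const}\cdot(t+T_1)^{-3/2}+\cO(t^{-2}).
\]
We use the identity
\[
\int_0^t(t-s)^{-1/2}(s+T_1)^{-3/2}ds=\frac{2\sqrt t}{\sqrt{T_1}\,(t+T_1)} .
\]
Also, for $\phi=\cO((1+t)^{-2})$, splitting at $s=t/2$ gives $J*\phi=J\int_0^\infty\phi+\cO(t^{-3/2}\log t)$. Writing $m_0$ for the initial value of $m$, we conclude that
\[
J*\dot m_a=(u_\infty-m_0)J+\cO(t^{-3/2}\log t).
\]
On the other hand, $v(0)$ equals $u_+-m_0$ plus a bounded function with finite first moment. So \eqref{e:heat} and \eqref{e:heat0} give $\eta_0=(m_0-u_+)J+\cO(t^{-3/2})$. By the choice of $\eta_1$,
\[
\eta_0+J*\dot m_a-\eta_a=\cO(t^{-3/2}\log t).
\]
Thus $\cH$ is bounded for $p=\frac54$, uniformly in $T$. Lemma~\ref{l:comp} gives $X,Y,g=\cO(t^{-5/4})$. The imaginary part of \eqref{e:R1} becomes
\[
\dot\theta=\Omega(\eta_1t^{-1/2})+\cO(t^{-5/4}).
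\]
Expanding $\Omega$ and integrating proves \eqref{e:phase}.\qed

\section{Degenerate Hopf points and an example}\label{s:5}

\paragraph{Expansions.}
We need two computations for nonlinearities with linear part $-y+bq$, where $b$ is near $\sqrt2$. Expand a periodic solution as $y=\sum y_ne^{in\theta}$, with
\[
y_1=s,\qquad y_0=p_0s^2+p_0's^4+\dots,\qquad y_2=p_2s^2+p_2's^4+\dots,\qquad y_3=p_3s^3+\dots,
\]
so that $\rho=4s^2+\cO(s^4)$. The linear part acts on mode $n$ by $d_n=1+in\omega-b\sqrt{in\omega}$. At the Hopf point,
\[
d_0=1,\qquad d_2=(\sqrt2-1)(-1+\sqrt2\,i),\qquad d_3=(\sqrt3-1)(-1+\sqrt3\,i).
\]
The equation for mode one has the form $d_1=n_3s^2+n_5s^4+\dots$ Write $\Sigma=\Re+\Im$. Since $d_1=1-B+i(\omega-B)$ with $B=b\sqrt{\omega/2}$, we find
\begin{equation}\label{e:Sigma}
\omega=1-\Re d_1+\Im d_1,\qquad\Re\lambda_*=\frac{b^2}2-1=\frac{(\Re d_1)^2-\Sigma d_1}\omega .
\end{equation}
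So $\mu_2$ has the sign of $-\Sigma n_3$. If $\Sigma n_3=0$, then $16\ell=(\Re n_3)^2-\Sigma n_5$.

The first computation concerns the system
\begin{equation}\label{e:slow}
\partial_\tau V=\partial_{\tilde x\tilde x}V,\qquad R'=R\Big(\tfrac12(1-R^2)+\sqrt2\,\Theta_0Q\Big),\qquad R=V(\tau,0),\quad Q=-\partial_{\tilde x}V(\tau,0).
\end{equation}
It is again of the form \eqref{e:sys}, with parameter $\Theta_0$.

\begin{lemma}\label{l:slow}
The equilibrium $V\equiv1$ of \eqref{e:slow} has a Hopf point at $\Theta_0=1$ with $\mu_2>0$.
\end{lemma}
\begin{proof}
With $y=R-1$ and $b=\sqrt2\,\Theta_0$, the vector field is $-y+bQ-\frac32y^2+byQ-\frac12y^3$. Hence $\Re\lambda_*=\Theta_0^2-1$. At $\Theta_0=1$,
\[
p_0=-1,\qquad p_2=\frac{-\frac12+i}{d_2}=\frac{5+3\sqrt2-\sqrt2\,i}6,
\]
\[
n_3=(-2+i)p_0+\big(\sqrt2-2+(\sqrt2-1)i\big)p_2-\tfrac32 .
\]
So $\Sigma n_3=(\sqrt2-3)/3<0$.
\end{proof}

Choose $\Theta_1>1$ such that, for $1<\Theta_0<\Theta_1$, system \eqref{e:slow} has a periodic solution $V_*$ to which Lemma~\ref{l:barrier} applies and along which $|R-1|\le\frac14$ and $|Q|\le\frac12$.

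\paragraph{Proof of Theorem~\ref{t:deg}.}
We have $g(\rho,0)=\Re\lambda_*-\ell\rho^2+\cO(|\mu|\rho+\rho^3)$. On the branch, $g_\rho=-2\ell\rho(1+o(1))$, and therefore $\Theta\to\Theta_0$. Part (i) follows from Theorem~\ref{t:crit}.

For (ii), let $o(\cdot)$ refer to $\mu\downarrow0$, uniformly in time. Put
\[
\epsilon=\sqrt{\Re\lambda_*/\ell},\qquad\beta=2\sqrt\ell\,\epsilon,\qquad\tau=\beta^2t,\qquad R(\tau)=\rho(t)/\epsilon .
\]
Let $m_\rho^0$ and $g_\eta^0$ be the limits in \eqref{e:coef}. Choose the initial data
\[
v(0,x)=m_\rho^0\,\epsilon\big(V_*(0,\beta x)-V_*(0,0)\big),\qquad A(0)=\sqrt{\epsilon V_*(0,0)},\qquad\eta(0)=\ip\chi{v(0)} .
\]
The function $v(0)$ vanishes at $x=0$, and its second derivative is $\cO(\epsilon^3)$. So $S(t)v(0)$ is a multiple of $x$ up to $\cO(\epsilon^3x^2)$, uniformly in $t$. It follows that
\[
H=\cO(\epsilon^3),\qquad\eta_0=m_\rho^0\,\epsilon\beta\,Q_0(\tau)+\cO(\epsilon^3),
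\]
where $Q_0$ is the boundary flux of $S(\tau)(V_*(0,\cdot)-V_*(0,0))$.

Consider a time interval on which $\frac12\le R\le2$, $|\eta|\le C_1\epsilon^2$ and $|\xi|\le\sqrt\epsilon$, with $C_1$ large and fixed. On this interval Lemma~\ref{l:family} gives
\[
g=\ell\epsilon^2(1-R^2)+g_\eta^0\eta+o(\epsilon^2).
\]
By Lemma~\ref{l:red} with $p=0$ and $\rho_*=\epsilon$, the quantities $\dot\rho,\dot\eta,\xi$ are $\cO(\epsilon^3)$. The function $m-m_\rho^0\rho$ is therefore $o(\epsilon)$, with derivative $o(\epsilon^3)$. By \eqref{e:interp}, $J*\dot m=m_\rho^0J*\dot\rho+o(\epsilon^2)$. Now \eqref{e:R2} and \eqref{e:R1} read
\[
\eta=m_\rho^0\,\epsilon\beta\,Q+o(\epsilon^2),\qquad R'=R\Big(\tfrac12(1-R^2)+\sqrt2\,\Theta_0Q\Big)+o(1).
\]
Here $Q=Q_0+J*R'$, with convolution in $\tau$. This is exactly the flux of the solution $V$ of the heat equation with initial value $V_*(0,\cdot)$ and boundary value $R$. So $V$ solves \eqref{e:slow} with a forcing that is uniformly $o(1)$.

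Apply Lemma~\ref{l:barrier} to \eqref{e:slow}. It shows that $(R,Q)$ stays within $o(1)$ of the boundary values of $V_*$, taken at a phase whose speed is bounded below by a positive constant. This strictly improves the three bounds that define the time interval, so they hold for all time. Hence $\|u(t)\|_\cX\le C\sqrt\epsilon\le C\mu^{1/4}$, and
\[
\liminf_{t\to\infty}\rho(t)<\limsup_{t\to\infty}\rho(t).
\]
Convergence to the equilibrium or to the orbit would force $\rho(t)$ to converge.

Finally, perturb $u_0$ by at most $\epsilon^3$ in $\cX$. This changes $H$ and $\eta_0$ by $\cO(\epsilon^3)$, and $R(0)$ by $o(1)$. After adding the latter change to the initial value of $V$, the argument applies unchanged. This gives an open set of data.\qed

\paragraph{Proof of Corollary~\ref{c:ex}.}
For \eqref{e:ex},
\[
p_0=2,\qquad p_2=\frac1{d_2}=-\frac{1+\sqrt2+(2+\sqrt2)i}3,\qquad n_3=2p_0+2p_2+3\gamma .
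\]
So $\Sigma n_3=3(\gamma-\gamma_c)$, as in \cite[\S3]{PS}, and $u_\infty=\rho/2+\cO(\rho^2)$. By \eqref{e:kappa0}, $\kappa_0=\sqrt2$.

At the Hopf point, Lemma~\ref{l:family} gives $g_\rho+i\omega_\rho=(1-i)n_3/4$, and \eqref{e:coef} gives $g_\eta=-\omega_\eta=2\sqrt2$. For $\gamma<\gamma_c$ it follows that, as $\mu\downarrow0$,
\[
\Omega'(0)=\omega_\eta-\frac{\omega_\rho g_\eta}{g_\rho}\longrightarrow-\frac{4\sqrt2\,\Im n_3}{\Sigma n_3}\ne0 .
\]
Compactly supported perturbations have $u_+=0$. So (i) follows from Theorem~\ref{t:asy}.

Let $\gamma=\gamma_c$. Then $n_3=(1-i)n_*$ with $n_*=(4+2\sqrt2)/3$. By \eqref{e:Sigma}, $\omega=1-2n_*s^2+\cO(s^4)$ and $b=\sqrt2+\cO(s^4)$. Hence $d_2$ acquires the correction $d_2's^2$, where $d_2'=n_*(\sqrt2-(4-\sqrt2)i)$. With $d_2,d_3$ evaluated at the Hopf point, matching orders three to five gives
\begin{align*}
p_3&=(2p_2+\gamma)/d_3,\\
p_0'&=p_0^2+2|p_2|^2+6\gamma(p_0+\Re p_2),\\
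p_2'&=\big(2p_0p_2+2p_3+3\gamma(p_0+2p_2)-d_2'p_2\big)/d_2,\\
n_5&=2p_0'+2p_2'+2\bar p_2p_3+3\gamma\big(p_3+p_0^2+2|p_2|^2+2p_0p_2\big)+10\gamma_5 .
\end{align*}
After inserting $p_2'$, the number $n_5-10\gamma_5$ is the sum of four terms, for which
\begin{align*}
\Sigma[2p_0']&=\frac{128\sqrt2-44}9,&\Sigma\big[(4p_2+2\bar p_2+3\gamma)p_3\big]&=\frac{16+32\sqrt2-20\sqrt3}{27},\\
\Sigma\big[2p_2^2(4+6\gamma-d_2')\big]&=-\frac{368+272\sqrt2}{27},&\Sigma\big[\gamma(12+6|p_2|^2+24p_2)\big]&=\frac{48\sqrt2-60}9 .
\end{align*}
Therefore
\[
\Sigma n_5=\frac{-664+288\sqrt2-20\sqrt3}{27}+10\gamma_5,\qquad n_*^2=\frac{72+48\sqrt2}{27}.
\]
The formula for $\ell$ follows from $16\ell=n_*^2-\Sigma n_5$, and $\partial_\mu\Re\lambda_*=\sqrt2$ gives $\ell=\sqrt2\,\mu_4$. For $\gamma_5=0$ we have $0<\ell<1$, because $76+5\sqrt3<84.67<84.85<60\sqrt2$. So $\Theta_0=\ell^{-1/2}>1$. Varying $\gamma_5$ produces every positive value of $\Theta_0$.\qed

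\section{Discussion}\label{s:6}

\paragraph{Reduced dynamics.}
Pelz and Scheel asked for a dynamical explanation of the link between the direction of branching and stability \cite[Remark 4.2]{PS}. Lemma~\ref{l:red} provides one, but the reduced system \eqref{e:formal} retains a half derivative. That term is of higher order when $\mu_2\ne0$, and of leading order when $\mu_2=0$ and $\kappa_0\neq0$. A planar reduction cannot capture the latter case, since neither the instability nor the persistent modulation in Theorem~\ref{t:deg} occurs at a supercritical Bautin point of a planar system.

\paragraph{Open questions.}
Theorem~\ref{t:crit} does not decide the borderline cases $g_\rho=0$ and $\Theta=1+o(1)$. For $\mu_2=0$ and $\Theta_0<1$ we prove only local stability. Attraction on a fixed ball would require global information on \eqref{e:slow}. We have not shown that the modulated solutions approach an invariant torus. The constant $\Theta_1$ is not explicit, so we do not claim that part (ii) of Theorem~\ref{t:deg} covers the purely cubic example, for which $\Theta_0\approx1.0009$. Finally, all results here are local, and the homoclinic limits computed in \cite[\S5]{PS} are not addressed.

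\end{document}
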